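\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\Hh}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Tu}{\mathcal C}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\title{Inverses of Sobolev homeomorphisms on Carnot groups
and duality of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask when a homeomorphism of class $W^1_{q,\loc}$ between domains in a
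Carnot group of homogeneous dimension $\nu$ has a Sobolev inverse. On every
Carnot group we reach the endpoint $q=\nu-1$ of the Euclidean theory. On the
Heisenberg group $\Hh^k$ we show that the exponent
$$q_k=\frac{(2k+1)(2k+2)}{3k+1}\le\frac{2\nu+1}{3}$$
suffices, with no assumption on the distortion, and that the inverse lies in
$W^1_{k+1,\loc}$. We prove that the exponent $q_1=3$ is sharp. As applications
we obtain a norm-preserving duality for composition operators and show that
the Ball--Evans approximation property fails in $\Hh^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\varphi:\Omega\to\Omega'$ be a homeomorphism of domains in a Carnot group
$\G$ of homogeneous dimension $\nu$. A criterion for the boundedness of
\begin{equation}\label{op}
\varphi^*:L^1_p(\Omega')\cap{\rm Lip}_\loc(\Omega')\to L^1_q(\Omega),
\qquad \varphi^*u=u\circ\varphi,\quad 1\le q\le p<\infty,
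\end{equation}
was found in \cite{VU,VE}, and Pavlov and Vodopyanov \cite{PV} recently
computed the norm. Write $J=\det\widehat D\varphi$. Put
$K_p(\cdot,\varphi)=|D_h\varphi|\,|J|^{-1/p}$ where $J\ne0$, and $K_p=0$
elsewhere.

\begin{theorem}[\cite{VU,VE,PV}]\label{known}
The operator \eqref{op} is bounded exactly when
$\varphi\in W^1_{q,\loc}(\Omega;\G)$, $D_h\varphi=0$ a.e.\ on $\{J=0\}$, and
$K_p(\cdot,\varphi)\in L_\sigma(\Omega)$ with
$\frac1\sigma=\frac1q-\frac1p$. In this case
$\|\varphi^*\|=\|K_p(\cdot,\varphi)\mid L_\sigma(\Omega)\|$.
\end{theorem}

Theorem \ref{known} says nothing about $\psi=\varphi^{-1}$. To transfer
functions in both directions, as one does in embedding theory and in nonlinear
elasticity, one has to know that $\psi$ is a Sobolev mapping too. In $\R^n$
this problem is solved. A $W^1_{n-1,\loc}$-homeomorphism with finite
distortion has a Sobolev inverse \cite{HK,CHM}, finite codistortion is enough
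\cite{V12}, and for $n\ge3$ the exponent $n-1$ cannot be lowered \cite{H}. On
nonabelian Carnot groups the results known to us require $q>\nu-1$, see
\cite{VU,V20}, and \cite{SU} for $q=\nu$. We know of no earlier example that
tests this restriction.

We show that the Euclidean exponent always suffices, but that it is not always
the right one.
\begin{itemize}
\item On every Carnot group the Euclidean theorem holds with $q=\nu-1$
(Theorem~\ref{carnot}).
\item On $\Hh^k$, where $\nu=2k+2$, every $W^1_{q,\loc}$-homeomorphism with
$$q\ge q_k=\frac{(2k+1)(2k+2)}{3k+1}$$
has an inverse of class $W^1_{k+1,\loc}$ (Theorem \ref{heis}). Here
$\frac23\nu<q_k\le\frac23\nu+\frac13$. Thus $q_k<\nu-1$ for $k\ge2$. For
$k\ge3$ the exponent $q_k$ is even smaller than the topological dimension
minus one.
\item On $\Hh^1$ the exponent $q_1=3$ is sharp. For every $q<3$ the inverse
may fail to have bounded variation (Theorem \ref{example}).
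\end{itemize}
For $k\ge2$ we do not determine the optimal exponent. It lies between $k+1$
and $q_k$, see Remark \ref{lower}. Section \ref{appl} contains the
applications to composition operators and to approximation by
diffeomorphisms.

The positive results go through the Piola identity, whose link with the
regularity of inverses is known in $\R^n$ \cite{HMC,HKM}. For $q\ge\nu-1$ the
identity follows from the approximation theorem of Kleiner, M\"uller, and Xie
\cite{KMX}. Below $\nu-1$ we obtain it by climbing the Rumin complex, whose
Sobolev invariance was proved in \cite{KMX2} for $q>\nu$. The decisive step is
Lemma \ref{iso}. The idea of excluding a singular part by an isoperimetric
inequality is due to M\"uller \cite{M} and M\"uller, Qi, and Yan \cite{MQY},
and our lattice argument is modelled on the Federer--Fleming deformation, cf.\
\cite{Y}. The counterexample opens cavities along horizontal lines. It uses
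ideas from Giroux's theory of convex surfaces \cite{Gi}. Shortening the
characteristic leaves by a small perturbation is also the theme of \cite{HH}.

\section{Preliminaries}

\subsection{Carnot groups}
Let $\G$ have the stratified Lie algebra
$\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_m$ of dimension
$N\ge2$, dilations $\delta_r$, and homogeneous dimension
$\nu=\sum i\dim\mathfrak g_i$. We identify $\G$ with $\R^N$ by exponential
coordinates and use left-invariant frames. Balls $B(x,r)$ and Lipschitz
conditions refer to the Carnot--Carath\'eodory metric. The restriction of $du$
to $\mathfrak g_1$ is denoted by $d_hu$.

\begin{example}
In $\Hh^k$ the horizontal bundle is the kernel of a left-invariant contact form
$\theta$, and $d\theta$ is symplectic on $\mathfrak g_1$. A graded endomorphism
of $\mathfrak g$ with horizontal part $L$ multiplies $\theta$ and $d\theta$ by
a number $\lambda$. Its determinant is $\lambda^{k+1}$, and
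\begin{equation}\label{sympl}
|L^{-1}|=|L|/|\lambda|\qquad\text{if }\lambda\ne0 .
\end{equation}
\end{example}

\subsection{Reshetnyak-class homeomorphisms}
A continuous mapping $\varphi$ lies in $W^1_{q,\loc}(\Omega;\G)$ if there is
$g\in L_{q,\loc}$ such that $u\circ\varphi\in W^1_{q,\loc}(\Omega)$ and
$|d_h(u\circ\varphi)|\le{\rm Lip}(u)g$ for all Lipschitz functions $u$. We use
the following standard facts, see \cite{V00,V03,KMX}.

Such a mapping has a.e.\ an approximate Pansu differential
$\widehat D\varphi$, which is a graded endomorphism of $\mathfrak g$ with
horizontal part $D_h\varphi$. Suppose that $\varphi$ is a homeomorphism. Up to
a null set, $\{J\ne0\}$ is a countable disjoint union $A=\bigcup A_i$ of
compact sets on which $\varphi$ is bi-Lipschitz. With $A'=\varphi(A)$ we have
\begin{equation}\label{cov}
\int_{A'}f\,dy=\int_A(f\circ\varphi)|J|\,dx .
\end{equation}
In particular $J\in L_{1,\loc}$. For smooth $u$ the function $u\circ\psi$ is
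Lipschitz on $\varphi(A_i)$. Any Lipschitz extension of it is Pansu
differentiable at a.e.\ point $\varphi(x)\in\varphi(A_i)$, with differential
$d_hu(x)\circ D_h\varphi(x)^{-1}$. We denote this horizontal form by
$d_a(u\circ\psi)$ and extend it by zero outside $A'$.

If $h\in W^1_{q,\loc}(\Omega)$ and $q>\nu/2$, then for a.e.\ $x$
\begin{equation}\label{Ldiff}
r^{-1}\big(h(x\delta_ry)-h(x)\big)\to d_hh(x)\langle y\rangle
\quad\text{in }L_\nu(B(0,1))\text{ as }r\to0 .
\end{equation}

Let $\adj_h\varphi$ be the restriction to $\mathfrak g_1$ of the adjugate of
$\widehat D\varphi$. Then $|\adj_h\varphi|\le C|D_h\varphi|^{\nu-1}$. The
mapping has {\it finite distortion} if $D_h\varphi=0$ a.e.\ on $\{J=0\}$, and
{\it finite codistortion} if $\adj_h\varphi=0$ a.e.\ on $\{J=0\}$.

\subsection{Horizontal cycles}
Let $P_j$ be the span of the products $V_1\wedge\dots\wedge V_j$ of commuting
vectors of $\mathfrak g_1$. A {\it $j$-field} is a smooth mapping
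$\xi:\G\to P_j$. The boundary of a locally integrable field of $j$-vectors is
the distribution $\partial\xi:\eta\mapsto\int\langle\xi,d\eta\rangle\,dx$ on
test forms, and $\xi$ is a {\it cycle} if $\partial\xi=0$. Constant fields
$v\in P_j$ are cycles, and so
\begin{equation}\label{leibniz}
\langle\partial(av),\eta\rangle=-\langle v,da\wedge\eta\rangle
\qquad\text{for smooth }a .
\end{equation}
Define the horizontal field $\varphi^\sharp\xi$ by
$\imath(\varphi^\sharp\xi)\,dx=(\widehat D\varphi)^*\big(\imath(\xi\circ\varphi)\,dy\big)$.
It equals $J\,\Lambda^j(D_h\varphi)^{-1}(\xi\circ\varphi)$ on $A$. For $j=1$ it
equals $\adj_h\varphi\,(\xi\circ\varphi)$ everywhere.

The next statement is a special case of the approximation theorem in
\cite{KMX}.

\begin{proposition}\label{kmx}
Let $\varphi\in W^1_{q,\loc}(\Omega;\G)$ be continuous and
$q\ge\max\{\nu-j,m\}$. The center-of-mass mollifications $\varphi_\rho$ are
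smooth, converge to $\varphi$ locally uniformly, and
$$\int\varphi_\rho^*(\imath(\xi)dy)\wedge\eta\to
\int\imath(\varphi^\sharp\xi)dx\wedge\eta$$
for all $j$-fields $\xi$ and test $j$-forms $\eta$. In particular,
$\varphi^\sharp\xi$ is a cycle whenever $\xi$ is.
\end{proposition}

In $\Hh^k$ the forms $\imath(\xi)dy$ make up the upper half of the Rumin
complex, which computes the de Rham cohomology. This gives part (a) below.

\begin{proposition}\label{heisfacts}
Let $\G=\Hh^k$ with $k\ge2$.
\begin{itemize}
\item[\rm(a)] {\rm\cite{R}} For $2\le j\le k$, every $(j-1)$-field that is a
cycle is the boundary of a $j$-field.
\item[\rm(b)] {\rm\cite{Gr,WY}} Every closed horizontal curve of length $\ell$
bounds a $C\ell$-Lipschitz mapping $[0,1]^2\to\Hh^k$.
\end{itemize}
\end{proposition}

\subsection{Contactomorphisms and flows}
A {\it contactomorphism} is a smooth diffeomorphism preserving the contact
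planes. The following facts are needed only in Section \ref{sharp}.

\begin{proposition}\label{contact}
{\rm(a)} {\rm\cite[Section 2.5]{Ge}} A diffeomorphism between surfaces in
contact $3$-manifolds that matches the restrictions of the contact forms
extends to a contactomorphism of neighborhoods. An extension already given
near a closed subset can be kept there.

{\rm(b)} Let $B\subset\Hh^1$ be a compact $3$-ball with piecewise smooth
boundary. A contact embedding of a neighborhood of $\partial B$ into $\Hh^1$
that takes the inner side to the inner side agrees near $\partial B$ with a
contact embedding of $B$.

{\rm(c)} {\rm\cite{S}} The uniform exponential growth rate of a continuous
matrix cocycle over a semiflow on a compact metric space is the supremum of its
top Lyapunov exponents over the ergodic invariant measures.
\end{proposition}

To obtain (b), extend the embedding smoothly by the theorems of Alexander and
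Smale. Then apply Eliashberg's theorem \cite[Theorem 2.1.3]{E}: two tight
structures on a ball that agree near the boundary are isotopic relative to it.

\section{An auxiliary criterion}

\begin{proposition}\label{piola}
Let $\varphi\in W^1_{1,\loc}(\Omega;\G)$ be a homeomorphism onto $\Omega'$ with
finite codistortion, $\adj_h\varphi\in L_{1,\loc}$, and $|A|>0$. Suppose that
$\varphi^\sharp\xi$ is a cycle for every compactly supported $1$-field $\xi$
that is a cycle. Then $\psi\in W^1_{1,\loc}(\Omega';\G)$, the Jacobian $J$ does
not change sign, and
\begin{equation}\label{Dpsi}
D_h\psi\circ\varphi=(D_h\varphi)^{-1}\ \text{ a.e.\ on }A,\qquad
D_h\psi=0\ \text{ a.e.\ on }\Omega'\setminus A'.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} For $u\in C_0^\infty(\Omega)$ put
$\omega_u=\sgn(J\circ\psi)\,d_a(u\circ\psi)$. By \eqref{cov} this form is
integrable and has compact support. For all $\xi$ as in the statement,
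$$\int\langle\xi,\omega_u\rangle\,dy=\int\langle\varphi^\sharp\xi,du\rangle\,dx=0 .$$
Mollify $\omega_u$ by averaging its left translates. The average of the left
translates of a closed horizontal curve is a smooth cycle, so the mollified
form has zero integral over every such curve. Hence it is the horizontal
differential of a function. This function is constant near infinity, and we
take the constant to be zero. Passing to the limit by the Sobolev inequality,
we get a unique compactly supported $U_u\in W^1_1(\G)$ with
$d_hU_u=\omega_u$.

{\bf Step 2.} If $u$ is supported in a closed Euclidean ball $B\subset\Omega$,
then $U_u=0$ outside $\varphi(B)$, since an embedded ball does not separate
$\R^N$. By a partition of unity, $U_u=0$ outside $\varphi(\spt u)$ for every
$u$. Consequently, if $u=1$ near $x$, then $U_u$ equals near $\varphi(x)$ a
constant that does not depend on $u$. As $\Omega$ is connected, this constant
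$c$ does not depend on $x$ either. Thus $U_u=c\,u\circ\psi$ wherever
$u\circ\psi$ is locally constant.

{\bf Step 3.} Take a partition of unity $\{f_i\}$ on $\R$ whose supports have
length at most $\eps$ and overlap at most twice. Put $u_i=\int_0^uf_i$, so that
$u=\sum u_i$ and $|u_i|\le\eps$. By Step 2, $U_{u_i}=c\,u_i\circ\psi$ outside
the set $E_i=\varphi(\spt u\cap u^{-1}(\spt f_i))$. The H\"older and Sobolev
inequalities give
$$\|U_u-c\,u\circ\psi\mid L_1\|\le
C\sum_i|E_i|^{1/\nu}\int_{E_i}|\omega_u|\,dy+2|c|\eps\,|\varphi(\spt u)| .$$
Only countably many level sets of $u\circ\psi$ have positive measure, and
$\omega_u=0$ a.e.\ on each of them. So the right-hand side tends to zero with
$\eps$ by dominated convergence, and $U_u=c\,u\circ\psi$.

Since $|A|>0$, some $\omega_u$ is nonzero, whence $c\ne0$. Therefore
$u\circ\psi\in W^1_1$, and its gradient vanishes a.e.\ outside $A'$. On $A'$
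the gradient equals $d_a(u\circ\psi)$, which forces $\sgn J=c$ a.e.\ on $A$.
The function $\chi_{A'}|(D_h\varphi)^{-1}|\circ\psi$ is locally integrable by
\eqref{cov}. Mollifying Lipschitz functions, we see that it serves as the
majorant $g$ for $\psi$.
\end{proof}

The condition $|A|>0$ will come from topology.

\begin{lemma}\label{nondeg}
Let $\varphi$ in Proposition \ref{kmx} be a homeomorphism onto $\Omega'$, and
let $v=V_1\wedge\dots\wedge V_j\ne0$ with commuting $V_i\in\mathfrak g_1$. Then
$\varphi^\sharp v\ne0$ on a set of positive measure.
\end{lemma}

\begin{proof}
Choose global coordinates $(w,t)\in\R^{N-j}\times\R^j$ with
$V_i=\partial_{t_i}$, and a domain $U\Subset\Omega$. Put $\alpha=b(w)\,dw$ and
$\eta=\chi(w)a(t)\,dt$, where $a,b,\chi\ge0$ are nonzero bump functions,
$\chi=1$ near $\spt b$, and $\spt\eta\subset\varphi(U)$. The form $\alpha$ is
closed and is a multiple of $\imath(v)dy$. Its support does not meet
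$\spt d\eta$. For small $\eps$, Stokes' theorem applied to the linear homotopy
shows that $\int_U\varphi_\rho^*\alpha\wedge\varphi_\eps^*\eta$ does not depend
on $\rho\le\eps$. For $\rho=\eps$ this integral equals
$\pm\int\alpha\wedge\eta\ne0$, because $\varphi$ has degree $\pm1$. It remains
to let $\rho\to0$.
\end{proof}

\section{Regularity of the inverse homeomorphism}

\begin{theorem}\label{carnot}
Let $\varphi\in W^1_{\nu-1,\loc}(\Omega;\G)$ be a homeomorphism onto
$\Omega'\subset\G$ with finite codistortion. Then
$\psi\in W^1_{1,\loc}(\Omega';\G)$ and \eqref{Dpsi} holds. The condition on the
codistortion is automatic if $\mathfrak g_1$ contains no nonzero central
vector.
\end{theorem}

\begin{proof}
Proposition \ref{kmx} and Lemma \ref{nondeg} with $j=1$ verify the hypotheses
of Proposition \ref{piola}. If $J(x)=0$ and $\adj_h\varphi(x)\ne0$, then the
kernel of $\widehat D\varphi(x)$ is a one-dimensional ideal contained in
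$\mathfrak g_1$, and such an ideal is central.
\end{proof}

\begin{theorem}\label{heis}
Let $\varphi\in W^1_{q,\loc}(\Omega;\Hh^k)$ be a homeomorphism between domains
$\Omega,\Omega'\subset\Hh^k$, where $q\ge q_k$. Then
$\psi\in W^1_{k+1,\loc}(\Omega';\Hh^k)$, $\psi$ has finite distortion,
\eqref{Dpsi} holds, and
$$\int_{\varphi(U)}|D_h\psi|^{k+1}\,dy=\int_{U\cap\{J\ne0\}}|D_h\varphi|^{k+1}\,dx$$
for every open $U\subset\Omega$.
\end{theorem}

In the three lemmas below, $\varphi$ is as in Theorem \ref{heis} and $k\ge2$.
Write $J=\lambda^{k+1}$ as in \eqref{sympl}, so that
$\lambda\in L_{k+1,\loc}$. The form $\imath(\xi)dy$ is divisible by $\theta$.
Hence $\varphi^\sharp\xi=0$ where $\lambda=0$, and \eqref{sympl} gives
\begin{equation}\label{size}
|\varphi^\sharp\xi|\le C|\lambda|^{k+1-j}|D_h\varphi|^j\,|\xi\circ\varphi|
\end{equation}
for $j$-fields $\xi$. Put
$$F=|\lambda|^{k-1}|D_h\varphi|^2,\qquad s=\frac{\nu-1}{\nu-2}.$$
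The condition $q\ge q_k$ is equivalent to
$\frac{k-1}{k+1}+\frac2q\le\frac1s$. Thus $F\in L_{s,\loc}$.

\begin{lemma}\label{cycles}
If $2\le j\le k$ and a $j$-field $\xi$ is a cycle, then so is
$\varphi^\sharp\xi$.
\end{lemma}

\begin{proof}
Since $q>\frac43(k+1)\ge k+2=\nu-k$, the case $j=k$ is Proposition \ref{kmx}.
Assume the claim for some $j\ge3$, and let $v\in P_j$. The bound
$q>\frac43(k+1)$ gives $\frac{k+1-j}{k+1}+\frac{j+1}q\le1$. By \eqref{size},
the horizontal cycle $\varphi^\sharp v$ is locally integrable to the power
conjugate to $q$. We may therefore test it with $(a\circ\varphi)\eta$, where
$a$ is smooth. By \eqref{leibniz} and the chain rule this gives
$\partial\varphi^\sharp(av)=\varphi^\sharp\partial(av)$. So $\varphi^\sharp$
takes boundaries of $j$-fields to cycles, and Proposition \ref{heisfacts}(a)
yields the claim for $j-1$.
\end{proof}

The same passage from $j=2$ to $j=1$ would need $q\ge\frac34\nu$. We replace it
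by an argument that uses the integrality of intersection numbers.

\begin{lemma}\label{iso}
Let $K\subset\Omega$ be compact and let $u=(u_1,u_2):\Omega\to\R^2$ be smooth,
with $\spt u_1\subset K$. Suppose that the image of the measure
$d\mu=|d_hu_1\wedge d_hu_2|\,dx$ under $u$ has density at most $\Lambda$. Then
every $2$-field $\xi$ satisfies
$$\Big|\int\langle\varphi^\sharp\xi,du_1\wedge du_2\rangle\,dx\Big|
\le C(\xi,\varphi(K))\,\Lambda^{s-1}\int F^s\,d\mu .$$
\end{lemma}

\begin{proof}
Put $w=u\circ\psi$ and $\omega=\sgn(J\circ\psi)\,d_aw_1\wedge d_aw_2$. For
bounded Borel functions $b$ on $\R^2$,
\begin{equation}\label{transfer}
\int b(w)\langle\xi,\omega\rangle\,dy
=\int b(u)\langle\varphi^\sharp\xi,du_1\wedge du_2\rangle\,dx .
\end{equation}
The image of $|\omega|\,dy$ under $w$ is dominated by the image of $CF\,d\mu$
under $u$. By H\"older's inequality it has a density $M$, and
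\begin{equation}\label{Ms}
\int_{\R^2}M(c)^s\,dc\le C\Lambda^{s-1}\int F^s\,d\mu .
\end{equation}

{\bf Step 1: intersection numbers.} Let $\sigma:[0,1]^2\to\Hh^k$ be Lipschitz.
By Pansu's theorem, $\vec\sigma=\partial_1\sigma\wedge\partial_2\sigma\in P_2$
a.e. For $a\in\Hh^k$ and $c\in\R^2$ put
$$I(a\sigma,c)=\sum\sgn\langle\vec\sigma(t),\omega(a\sigma(t))\rangle,$$
where the sum is over all $t$ with $a\sigma(t)\in A'$ and $w(a\sigma(t))=c$.
The mapping $t\mapsto w(a\sigma(t))$ is Lipschitz on the preimage of each
$\varphi(A_i)$. By Fubini's theorem, for a.e.\ $a$ its derivative is given
a.e.\ by the chain rule. For such $a$ the Euclidean area formula gives
\begin{equation}\label{area}
\int b(c)I(a\sigma,c)\,dc=\int_{a\sigma}b(w)\,\omega .
\end{equation}
Apply the same formula to the number of nonzero terms in the sum and integrate
in $a$. Since $b\ge0$ is arbitrary, we obtain
\begin{equation}\label{crofton}
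\int|I(a\sigma,c)|\,da\le C\,{\rm Lip}(\sigma)^2M(c)\quad\text{for a.e.\ }c .
\end{equation}
In particular, $I(a\sigma,c)$ is an integer for a.e.\ $(a,c)$.

Extend $I$ additively to integer combinations $\Sigma$ of such mappings, and
suppose that $\partial\Sigma=0$. For $\chi\in C_0^\infty(\Hh^k)$, the current
$\int\chi(a)\,a\Sigma\,da$ is a smooth $2$-field and a cycle. For smooth $b$,
the form $b(u)\,du_1\wedge du_2$ is the differential of the test form
$\big(\int_0^{u_1}b(t,u_2)\,dt\big)du_2$. So \eqref{area}, \eqref{transfer},
and Lemma \ref{cycles} give $\iint\chi(a)b(c)I(a\Sigma,c)\,da\,dc=0$. Hence
$I(a\Sigma,c)=0$ a.e.

For a closed horizontal curve $\gamma$ of length $\ell$ we can now put
$I(a\gamma,c)=I(a\sigma,c)$, where $\sigma$ is a filling from Proposition
\ref{heisfacts}(b). Up to null sets, this number is independent of the filling
and additive in $\gamma$. By \eqref{crofton},
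\begin{equation}\label{loop}
\int|I(a\gamma,c)|\,da\le C\ell^2M(c).
\end{equation}

{\bf Step 2: the gain from integrality.} We claim that
\begin{equation}\label{gain}
\int|I(a\gamma,c)|\,da\le C(\gamma)M(c)^s\quad\text{for a.e.\ }c .
\end{equation}
Let $\Gamma$ be the integer Heisenberg lattice. Draw its Cayley graph with
horizontal segments. Since $\Gamma$ is finitely presented, every closed edge
path is an integer combination of $\Gamma$-translates of finitely many loops
$\gamma_1,\dots,\gamma_l$.

For dyadic $\rho\le1$ put $\Gamma_\rho=\delta_\rho\Gamma$. Call a coset
$e\Gamma_\rho$ {\it good} for $c$ if $I(eg\,\delta_\rho\gamma_i,c)=0$ for all
$g\in\Gamma_\rho$ and all $i$. These numbers are integers, so by \eqref{loop}
the other cosets form a set of measure at most $C\rho^2M(c)$ in
$\Hh^k/\Gamma_\rho$. The whole quotient has measure ${\rm const}\cdot\rho^\nu$.
Hence there is $c_0>0$ such that at least half of the cosets are good whenever
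\begin{equation}\label{scale}
M(c)\le c_0\rho^{\nu-2}.
\end{equation}

Fix a coset $e\Gamma_\rho$. Divide $\gamma$ into at most $C(\gamma)/\rho$ arcs
of length at most $\rho$. Join the division points to nearest points of
$e\Gamma_\rho$, and join consecutive ones among these by edge paths of length
at most $C\rho$. This writes $\gamma$ as a closed edge path $\gamma'$ plus at
most $C(\gamma)/\rho$ loops of length at most $C\rho$. If $ae\Gamma_\rho$ is
good, then $I(a\gamma',c)=0$. Applying \eqref{loop} to the small loops, we get
$$\int_{\{a:\ ae\Gamma_\rho\text{ is good}\}}|I(a\gamma,c)|\,da
\le C(\gamma)\rho M(c).$$
Average this over $e\Gamma_\rho$. Under \eqref{scale}, each $a$ is counted for
at least half of the cosets, so $\int|I(a\gamma,c)|\,da\le2C(\gamma)\rho M(c)$.
The least dyadic $\rho$ satisfying \eqref{scale} gives \eqref{gain} when
$0<M(c)\le c_0$. In the other cases \eqref{gain} follows from \eqref{loop}.

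{\bf Step 3.} By linearity we may assume that $\xi=\zeta\,V_1\wedge V_2$, where
$V_1,V_2\in\mathfrak g_1$ are independent and commute, and
$\zeta\in C_0^\infty$. Take $\sigma(t)=\exp(Rt_1V_1+Rt_2V_2)$ and
$\chi=V_1V_2\zeta$. The current $\int\chi(a)\,a\sigma\,da$ is the field
$V_1\wedge V_2$ multiplied by
$$\zeta(y)-\zeta(y\exp(-RV_1))-\zeta(y\exp(-RV_2))+\zeta(y\exp(-RV_1-RV_2)).$$
For large $R$ it equals $\xi$ on $\varphi(K)\supset\spt\omega$. By \eqref{area}
and \eqref{gain},
$$\Big|\int\langle\xi,\omega\rangle\,dy\Big|
=\Big|\iint\chi(a)I(a\sigma,c)\,da\,dc\Big|\le C\int M^s\,dc .$$
Now use \eqref{transfer} and \eqref{Ms}.
\end{proof}

\begin{lemma}\label{onecycles}
For every $2$-field $\xi$, the field $\varphi^\sharp\partial\xi$ is a cycle.
\end{lemma}

\begin{proof}
We may assume that $\xi=av$ with $v\in P_2$. Let $x_1,\dots,x_{2k}$ be the
horizontal coordinates. Consider the distributions
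$$T_i(f)=\int\langle\varphi^\sharp\xi,df\wedge dx_i\rangle\,dx .$$
We first show that $T_i=\langle\varphi^\sharp\partial\xi,dx_i\rangle$.

Take $\zeta\in C_0^\infty(B(0,1))$ with integral $1$ that is a nonincreasing
function of the Euclidean norm. Put
$\zeta_{x,r}(y)=r^{-\nu}\zeta(\delta_{1/r}(x^{-1}y))$. The functions
$t_r(x)=T_i(\zeta_{x,r})$ converge to $T_i$ as distributions. Almost every
nonempty level set of $(\zeta,x_i)$ is a round sphere of bounded radius. By the
Euclidean coarea formula and scaling, the mapping
$u=(r^{\nu+1}\zeta_{x,r},x_i)$ satisfies the hypothesis of Lemma \ref{iso} with
$\Lambda=Cr^{\nu-2}$. Here $|d_hu|\le C$ and $(\nu-2)(s-1)=1$. Hence, locally
uniformly in $x$,
$$|t_r(x)|\le Cr^{-\nu}\int_{B(x,r)}F^s\,dy .$$
Thus the family $t_r$ is locally equi-integrable.

Put $h=a\circ\varphi$. Since $\varphi^\sharp v$ is a cycle,
$$t_r(x)=\int(h(y)-h(x))\langle\varphi^\sharp v(y),d\zeta_{x,r}\wedge dx_i\rangle\,dy .$$
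Almost every $x$ is an $L_s$-Lebesgue point of $\varphi^\sharp v$ and satisfies
\eqref{Ldiff}. The exponent conjugate to $s$ is $\nu-1$. So at such points
$$t_r(x)\to-\langle\varphi^\sharp v(x),d_hh(x)\wedge dx_i\rangle
=\langle\varphi^\sharp\partial\xi(x),dx_i\rangle .$$
Vitali's convergence theorem now identifies $T_i$.

For $f\in C_0^\infty(\Omega)$ write $df=\sum f_i\,dx_i+f_0\theta$. The field
$\varphi^\sharp\xi$ takes values in $P_2$, so it annihilates $d(f_0\theta)$.
Therefore
$$0=\int\langle\varphi^\sharp\xi,ddf\rangle\,dx=\sum_iT_i(f_i)
=\int\langle\varphi^\sharp\partial\xi,df\rangle\,dx .\eqno\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}]
For $k\ge2$, Lemma \ref{onecycles} and Proposition \ref{heisfacts}(a) show that
$\varphi^\sharp$ takes $1$-cycles to cycles. Lemma \ref{nondeg} with $j=k$
gives $|A|>0$, and \eqref{size} gives the other hypotheses of Proposition
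\ref{piola}. For $k=1$ use Theorem \ref{carnot}. In both cases
$\psi\in W^1_{1,\loc}$ and \eqref{Dpsi} holds. By \eqref{sympl} we have
$|D_h\psi\circ\varphi|^{k+1}|J|=|D_h\varphi|^{k+1}$ on $A$, and \eqref{cov}
completes the proof.
\end{proof}

\section{Sharpness in the first Heisenberg group}\label{sharp}

A function has bounded variation if its horizontal distributional derivatives
are finite measures.

\begin{theorem}\label{example}
For every $1\le q<3$ there is a homeomorphism
$\varphi\in W^1_{q,\loc}(\Hh^1;\Hh^1)$ of $\Hh^1$ onto itself with the
following properties. It is the identity outside a compact set and a
contactomorphism outside a compact null set. Some coordinate function of
$\varphi^{-1}$ is not of locally bounded variation.
\end{theorem}

The notation of this section is independent of the previous one. We use
coordinates $(x,y,z)$ with $\theta=dz-y\,dx$ and horizontal frame
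$X=\partial_x+y\partial_z$, $Y=\partial_y$. Shifts in $x$ are left
translations. The contact field $Z_H$ with Hamiltonian $H=\theta(Z_H)$ is
\begin{equation}\label{ham}
\dot x=-H_y,\qquad \dot y=H_x+yH_z,\qquad \dot z=H-yH_y .
\end{equation}
Write $(y,z)=\varrho(\cos\alpha,\sin\alpha)$ and $\Tu_r=\{\varrho<r\}$. The
function $d=|y|+|z|^{1/2}$ is comparable with the distance to the $x$-axis, and
$d^{-q}$ is locally integrable precisely for $q<3$.

For a contact embedding $G$ put $w(G)=|(D_hG)^{-1}|^q\,|\det\widehat DG|$. This
weight is submultiplicative under composition, $w(\delta_r)=r^{4-q}$, and
\begin{equation}\label{weight}
\int_{G(U)}|D_h(F\circ G^{-1})|^q\le\int_U|D_hF|^q\,w(G).
\end{equation}
The first lemma lets us discard the energy contained in a ball.

\begin{lemma}\label{erase}
For every $R>1$ there is $C$ with the following property. For each Kor\'anyi
ball $B$ and each $\eps>0$ there is a $C$-Lipschitz contactomorphism $\Lambda$,
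equal to the identity outside $RB$, with $w(\Lambda)\le C$ everywhere and
$w(\Lambda)\le\eps$ on $B$.
\end{lemma}

\begin{proof}
We may take $B=\{n<1\}$, where $n$ is the Kor\'anyi norm. The dilations have
Hamiltonian $2z-xy$. Let $\Phi^t$ be the flow with Hamiltonian
$-\chi(n)(2z-xy)$, where $\chi=0$ on $[0,1]$, $\chi>0$ on $(1,\infty)$, and
$\chi=1$ on $[R,\infty)$. Since $Z_{fH}=fZ_H+H(Xf\cdot Y-Yf\cdot X)$, we have
$\dot n=-\chi(n)n$. So the orbits in $\overline{RB}$ approach $\overline B$
uniformly. On $\overline B$ the field vanishes together with its derivative.
Hence $|(D\Phi^t)^{\pm1}|\le e^{o(t)}$ on $\overline{RB}$.

Put $\Lambda=\delta_{e^{-T}}\Phi^{-T}$. At a point $\Phi^t(p)$ with $n(p)=R$
and $0\le t\le T$, its differential is that of $\delta_{e^{-t}}\Phi^{-t}$. So
$|D_h\Lambda|\le e^{-t+o(t)}$ and $w(\Lambda)\le e^{-(4-q)t+o(t)}$ there. On
the remaining set $\Phi^T(RB)\supset B$ the same bounds hold with $t=T$. Take
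$T$ large.
\end{proof}

The second lemma blows up a very thin tube to a tube of unit size. The energy
stays bounded outside finitely many subtubes, and regularly spaced portions of
these subtubes have small images.

\begin{lemma}\label{split}
There is $C_0\ge1$ such that for all $R\ge1$ and $0<\eps<1$ we can find
\begin{itemize}
\item a number $0<\eta<\eps$;
\item finitely many contact embeddings $\iota_i:\overline{\Tu_R}\to\Tu_3$ with
disjoint images, and numbers $a_i>0$, such that $(D_h\iota_i)^{\pm1}$ and
$x\circ\iota_i-a_ix$ are bounded;
\item contactomorphisms $f_T$ of $\Hh^1$, $T\ge0$,
\end{itemize}
with the following properties, where $\iota_i^T=\delta_{e^{-T}}\iota_i$ and
$\Tu^T=\delta_{e^{-T}}\Tu_3$:
\begin{itemize}
\item[\rm(a)] $f_T$ is the identity outside $\Tu_3$, and
$|x\circ f_T-x|\le C_0$;
\item[\rm(b)] on $\Tu_3\setminus\Tu^T$ we have $|D_hf_T|\le C_0/d$, and $f_T$
takes values outside $\Tu_{1/4}$;
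\item[\rm(c)] $|D_hf_T|\le e^{T+o(T)}$ on
$\Tu^T\setminus\bigcup\iota_i^T(\Tu_{1/4})$;
\item[\rm(d)] for every $i$ and $n\in\mathbb Z$, the mapping $f_T\iota_i^T$
takes $\{\varrho\le R,\ |a_ie^{-T}x-n\eta|\le\eta/20\}$ to a set of Euclidean
diameter at most $\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1: a cavity.} The field with Hamiltonian $xy+h(y,z)$ is
\begin{equation}\label{skew}
\dot x=-x-h_y,\qquad \dot y=y(1+h_z),\qquad \dot z=h-yh_y .
\end{equation}
It projects to a field in the $(y,z)$-plane. Moreover, $|x(t)-e^{-t}x(0)|$ is
at most the supremum of $|h_y|$ along the orbit. For $h=z(g(\varrho)-1)$ we get
\begin{equation}\label{polar}
\frac{\dot\varrho}{\varrho}=g-\sin^2\alpha,\qquad
\dot\alpha=-(1+\varrho g')\sin\alpha\cos\alpha,\qquad
h_y=\varrho g'\sin\alpha\cos\alpha .
\end{equation}
Fix a smooth $g_0$ that equals $-\log\varrho$ for $\varrho\le2$, is negative
for $\varrho>1$, and equals $-1$ for $\varrho\ge3$. Fix also a smooth $c$ that
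vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and equals $1$ on
$[\frac12,\infty)$. For small $\varkappa>0$ put
$$\varrho_0=e^{-1-\varkappa},\qquad
g=1+(g_0-1)\,c\big(\varkappa^{-1}\log(\varrho/\varrho_0)\big).$$
Then $h=0$ for $\varrho\le\varrho_0$, $g>1$ on $(\varrho_0,1/e)$, and
$|\varrho g'|\le C$ uniformly in $\varkappa$. Denote the flow by $\Phi_0^t$.

The planar domain $D=\{\varrho<e^{-\sin^2\alpha}\}$ is invariant and contains
the disk $\varrho<1/e$. The planar field vanishes exactly on $\partial D$ and
on the segment $\{y=0,\ |z|\le\varrho_0\}$. Outside $D$ the flow does not
depend on $\varkappa$, and outside $\Tu_3$ it is $\delta_{e^{-t}}$. Where
$g=-\log\varrho$, the angle $\alpha$ is constant, while
$\log\varrho+\sin^2\alpha$ and $x-\sin\alpha\cos\alpha$ are multiplied by
$e^{-t}$. Hence
\begin{equation}\label{outer}
|D\Phi_0^t|\le C\quad\text{over }\{\varrho\le3\}\setminus D
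\text{ for all }t\ge0 .
\end{equation}

{\bf Step 2: coordinates in the cavity.} The Hamiltonian $xy$ has the flow
$L^t=(e^{-t}x,e^ty,z)$, which agrees with $\Phi_0^t$ in $\Tu_{\varrho_0}$.
Therefore $\mathcal E=\lim_{t\to\infty}\Phi_0^tL^{-t}$ is a contact embedding
of $\{|z|<\varrho_0\}$ into $\R\times D$. It conjugates $L^t$ to $\Phi_0^t$,
commutes with shifts in $x$, is the identity on $\Tu_{\varrho_0}$, and changes
$x$ by at most the supremum of $|h_y|$ along the backward orbit.

In the annulus $\varrho_0\le\varrho\le1/e$, formulas \eqref{polar} give
$\dot\varrho/\varrho\ge\cos^2\alpha$ and
$|\frac d{dt}\cos^2\alpha|\le C\dot\varrho/\varrho$. So $\cos^2\alpha$ changes
there by at most $C\varkappa$.

Choose $z_1<z_2<z_3<z_4<1/e$ close to $1/e$, and then $\varkappa$ much smaller
than $1/e-z_4$. The points of $D$ not covered by $\mathcal E(\{|z|<z_1\})$
satisfy $\varrho\ge z_1$ and
$\cos^2\alpha\le1-z_1^2/\varrho_0^2+C\varkappa$. They form two invariant
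{\it caps} near the points $(0,\pm1/e)$. We may assume that each cap has
diameter less than $\eps/10$ and that $|h_y|<\eps/10$ on it.

The orbits that leave the segment at heights $|z|\le z_4$ cross the annulus in
bounded time and then converge uniformly. So $\mathcal E$ extends continuously
to $y=\pm\infty$ for $|z|\le z_4$. Let $\bar y$ be the truncation of $y$ to an
interval $[-y_0,y_0]$. For suitable $y_0$ and $\eps'>0$ we obtain:

\smallskip\noindent
$(*)$ {\it Let $x$ and $z$ oscillate by at most $\eps'$ on a set
$B\subset\{|z|\le z_4\}$. If $B$ meets $\{|z|\ge z_1\}$, or if $\bar y$
oscillates by at most $\eps'$ on $B$, then
$\operatorname{diam}\mathcal E(B)\le\eps$.}
\smallskip

In Steps 3--5 we work in the coordinates given by $\mathcal E$. All changes
take place over compact subsets of the $(y,z)$-strip, hence over compact
subsets of $D$.

{\bf Step 3: a corrugation.} The planar orbits $z={\rm const}$ are long. We
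shorten them by changing the contact form. Choose nonnegative smooth functions
$\mu,M,K$ of $(y,z)$, supported inside a rectangle
$\mathcal R=\{|y|\le y_1,\ |z|\le z_3\}$, such that
\begin{itemize}
\item $\mu\le1$, and $\mu=1$ on $\{|y|\le y_0,\ |z|\le z_2\}$;
\item $|K_y|\le\frac12$, and $K\ge|y|+1$ on $\spt M$;
\item $M$ equals a constant $M_0$ on $\spt\mu$, where $M_0\ge32/\eps'$ and
$M_0\ge1+\sup|\mu_y|(|y|+K)$.
\end{itemize}
Here one fixes $\mu$ and $\spt M$ first, then $K$ and $y_1$, and then $M_0$.
The number $\eta$ is taken small in terms of these data, and $b>0$ is taken
much smaller still. With $s=z/b$ put
$$P=\partial_z\big(z-\tfrac b2\mu\sin2s\big),\qquad Q=bM\sin s,\qquad
u=y+K\cos s,$$
$$\theta'=P\,dz+Q\,dy-u\,dx .$$
Outside $\R\times\mathcal R$ we have $\theta'=\theta$.

Let $P_0=1-\mu\cos2s$, so that $P_0\ge\max\{1-\mu,\sin^2s\}$. Since
$|\mu_z|\le C\sqrt{1-\mu}$, we have $P=(1+O(b))P_0$. Thus $P\ge0$, with
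equality only where $\mu=1$ and $\sin s=0$. The form $\theta'$ is a contact
form if
$$\Delta=Pu_y-Qu_z+u(Q_z-P_y)$$
is positive. A computation gives
$$\Delta=P_0(1+K_y\cos s)+M(K+y\cos s)+u\mu_y\cos2s+O(b)\ge\tfrac12-O(b).$$
This bound persists if we switch on $K$, then $M$, and then $\mu$, each
linearly from zero. By Gray's stability theorem, which applies because the
forms do not depend on $x$, the manifold $(\R^3,\theta')$ is contactomorphic to
$\Hh^1$.

Put $\xi=b(M\sin s+\frac12\mu_y\sin2s)$ and
$$j(y,z)=\big(\xi,\ y,\ z-\tfrac b2\mu\sin2s+\xi y\big).$$
Then $j^*\theta=P\,dz+Q\,dy$ and $j(y,z)=(0,y,z)+O(b)$. The mapping $j$ is
injective, because $z-\frac b2\mu\sin2s$ increases strictly in $z$. It is an
immersion, because $\xi_z=\pm M_0$ where $P=0$.

By Proposition \ref{contact}(a), $j$ extends to a contact embedding of a
neighborhood of $\{x=0\}$ in $(\R^3,\theta')$ into $(\R^3,\theta)$. Apply
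Proposition \ref{contact}(b) to the box $[0,\eta]\times\mathcal R$ and extend
periodically. We obtain a contactomorphism
$$\Xi:(\R^3,\theta')\to(\R^3,\theta)$$
that commutes with $x\mapsto x+\eta$, is the identity outside
$\R\times\mathcal R$, and equals $j$ on $\{x=0\}$. It changes $x$ by at most
$2\eta$.

Cartan's formula shows that the contact field of $\theta'$ with Hamiltonian
$\chi(x)u$ is
\begin{equation}\label{V}
-\chi\,\partial_x+\chi'V,\qquad V=\frac u\Delta(P\partial_y-Q\partial_z).
\end{equation}
For $\chi=x$ it coincides with the generator of $L^t$ outside
$\R\times\mathcal R$. The field $V$ vanishes on the curve $\Gamma=\{u=0\}$,
which is a graph over the $z$-axis, and on the set $\{P=0\}$, which is disjoint
from $\Gamma$. On $\{P=0\}$ we have $dP=0$, $Q=0$, and $\Delta=uQ_z$. So the
linearization of $V$ there has eigenvalues $0$ and $-1$.

The lines $\sin s=0$ are invariant, and $y$ is monotone along each orbit of
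$V$. Where $\mu=1$, the function $y-2M_0^{-1}\cos s$ is conserved. Hence
\begin{equation}\label{short}
\operatorname{osc}z\le\pi b\ \text{ on every orbit},\qquad
\operatorname{osc}\bar y\le\frac4{M_0}\ \text{ on the orbits in }\{|z|\le z_2\}.
\end{equation}

{\bf Step 4: flattening.} We control $\Xi$ over $\mathcal R$ only near the
planes $x=n\eta$, so we press a definite part of each period against these
planes. Put $\tau=\eta/12$. Let $\chi_t(x)$ be $\eta$-periodic, equal to $x$
for $|x|\le\tau e^{-t}$, and nondecreasing on $[-\eta/4,\eta/4]$, with
$|\chi_t|\le2\tau e^{-t}$. Let $\omega_1(y)\omega_2(z)$ be a cutoff,
independent of $\eta$, that equals $1$ near $\mathcal R$, has compact support
in $\{|z|<z_4\}$, and satisfies $|(y\omega_1)'|\le1$. Let $\Theta$ be the
time-$t_1$ map of the Hamiltonian $\chi_tu\,\omega_1\omega_2$ for $\theta'$.

By \eqref{ham} and \eqref{V}, $|\dot x|\le2\tau e^{-t}$ everywhere. So a
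trajectory that starts in $\{|x|\le\tau\}$ stays in $\{|x|\le\eta/4\}$, where
$\chi_t'\ge0$. Since $V=y\partial_y$ near $\partial\mathcal R$, its projection
may leave $\mathcal R$ but cannot enter it. While over $\mathcal R$, the
trajectory follows $-x\partial_x+V$. Outside $\mathcal R$ we have
$|\dot z|\le C\tau e^{-t}$, so $z$ changes there by $O(\eta)$.

If the trajectory is still over $\mathcal R$ at time $t_1$, then
$|x|\le\tau e^{-t_1}$. Otherwise $\Xi$ fixes its endpoint. We choose $t_1$ so
large that $\Xi$ moves every point of $\Theta(\{|x|\le\tau\})$ by at most
$\eta$.

{\bf Step 5: walls.} On $\Gamma$ we have
$du(P\partial_y-Q\partial_z)=\Delta>0$. Hence near $\Gamma$ we can write
$P\,dz+Q\,dy=v\,d\hat z$, with $v>0$ and $\hat z=z$ on $\Gamma$. With
$\hat y=u/v$ we obtain coordinates in which
$\theta'=v(d\hat z-\hat y\,dx)$, and $-x\partial_x+V$ has Hamiltonian $x\hat y$
for the form $d\hat z-\hat y\,dx$.

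Mark finitely many points that divide $\Gamma\cap\{|z|\le z_4\}$ into arcs of
diameter less than $b$, including the two endpoints. Near each marked point
$(0,\hat z_0)$ add to the Hamiltonian the function
$$h_1=-(\hat z-\hat z_0)\,\kappa_1(\hat y)\,\kappa_2(\hat z-\hat z_0).$$
Here $\kappa_1,\kappa_2$ are even bump functions, equal to $1$ near $0$ and
nonincreasing on $[0,\infty)$. We take their supports so small that the changes
are disjoint and $|\partial_{\hat y}h_1|\le\eta/30$. Extend the resulting field
by the field of Step 1, and call its flow $\Phi^t$.

By \eqref{skew}, the only new planar zeros are the points with
$\hat z=\hat z_0$ and $\kappa_1=1$, and their eigenvalues are $0$ and $-1$. The
other zeros on $\Gamma$ form disjoint closed arcs $I_i$. There is one between
any two consecutive marked points, and two further arcs end at
$(0,\pm\varrho_0)$. By \eqref{skew} and \eqref{polar}, each $I_i$ has
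arbitrarily thin rectangular neighborhoods along whose boundaries the planar
field points outward.

Each $I_i$ lies in an invariant open set $O_i$. For an inner arc, $O_i$ is the
union of the arc of $\Gamma$ between the two marked points and of all orbits of
$V$ issuing from it. This set stays invariant because the new field is tangent
to the lines $\hat z=\hat z_0$. For the two outer arcs, $O_i$ is the part of
the cap not covered by $\mathcal E(\{|z|\le z_4\})$.

In the coordinates $(x,\hat y,\hat z)$ define the contact embeddings
$$\iota_i^0(x,y,z)=\big(a_ix,\ a_i^{-1}\zeta_i'(z)y,\ \zeta_i(z)\big).$$
Here $\zeta_i'>0$, and $\zeta_i$ maps $[-\frac18,\frac18]$ onto $I_i$ and
$[-R,R]$ onto a slightly larger interval. For large $a_i$ the sets
$\iota_i^0(\overline{\Tu_R})$ are disjoint and lie over the sets $O_i$. Extend
$\Xi$ and $\Theta$ by the identity and put
$$\iota_i=\Xi\,\iota_i^0,\qquad f_T=\Xi\,\Theta\,\Phi^T\,\Xi^{-1}\delta_{e^T}.$$

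{\bf Step 6: verification.} Property (a) follows from the bounds on the change
of $x$ in Steps 1--5, which are uniform in $\eps$.

For $p\in\Tu_3\setminus\Tu^T$ choose $t\le T$ with $\varrho(\delta_{e^t}p)=3$.
At $p$ the mapping $f_T$ agrees to first order with $\Phi_0^t\delta_{e^t}$, and
$e^t\le C/d(p)$. So (b) follows from \eqref{outer} and the invariance of $D$.

To prove (c), remove from the disk $\varrho\le3$ thin rectangles around the
arcs $I_i$, contained in the projections of the sets $\iota_i^0(\Tu_{1/4})$.
The remaining set is compact and forward invariant, and $D\Phi^t$ is a cocycle
over it. The planar flow has no periodic orbits. Indeed, the curve over which
$\partial_x$ is horizontal is invariant and divides the plane into two
half-planes. Over each half-plane the contact structure is $\ker(\beta-dx)$ for
a planar form $\beta$. Since $\dot x+x$ does not depend on $x$, the flow
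multiplies the area form $d\beta$ by $e^{-t}$, which excludes an invariant
disk. By the Poincar\'e--Bendixson theorem, every ergodic measure is therefore
concentrated at a zero. At each zero outside the arcs $I_i$ the cocycle has
exponents $0,-1,-1$. Proposition \ref{contact}(c) gives
$|D\Phi^T|\le e^{o(T)}$. As $\Xi^{\pm1}$ and $\Theta$ are periodic in $x$ and
independent of $T$, this proves (c).

For (d), we have $f_T\iota_i^T=\Xi\Theta\Phi^T\iota_i^0$, and by periodicity we
may take $n=0$. For an outer arc the image lies over a cap, where $\Xi$ and
$\Theta$ act trivially, and $|x|\le\eps/10+\tau$ on it. For an inner arc,
$\Phi^T\iota_i^0$ maps our set into $[-\tau,\tau]\times O_i$, since
$\frac1{20}+\frac1{30}=\frac1{12}$. By \eqref{short} and Step 4, $x$ and $z$
oscillate by $O(\eta)$ on the image of this set under $\Xi\Theta$. If
$O_i\subset\{|z|\le z_2\}$, then $\bar y$ oscillates there by at most
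$8/M_0+O(\eta)\le\eps'$. If not, the image meets $\{|z|\ge z_1\}$. In both
cases $(*)$ gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Fix a Kor\'anyi ball $B_0$ centered at $0$ that contains
$\{|x|\le C_0+3,\ \varrho\le4\}$. Fix $R$ with
$2B_0\subset\{|x|<R-1,\ \varrho<R-1\}$. A {\it piece} is a contact embedding
$G$ of a cylinder
$$U=\{|x|\le L+R,\ \varrho\le R\},\qquad L\ge3R .$$
We use the same word for the set $G(U)$. Given a contactomorphism $\varphi_l$,
put $F=\varphi_l\circ G$ and define the {\it cost} of the piece by
$$e=L\,\sup_Uw(G)\,\Big(1+\sup_{U\setminus\Tu_{1/4}}|D_hF|^q\Big)
+\sup_{U\cap\{|x|\ge L-R\}}w(G)\cdot\sup_U|D_hF|^q .$$

{\bf Step 1: subdividing a piece.} We change $\varphi_l$ inside $G(U)$ and
select finitely many disjoint new pieces there. The $q$-energy of the new
mapping on the rest of $G(U)$ will be at most $Ce$, with $C$ depending only on
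$q$. The total cost of the new pieces, their diameters, and the diameters of
their images will be as small as we wish.

Let $m$ be a large integer. Compactly supported contactomorphisms of a ball act
transitively on $m$-tuples of points. So there is one, supported in $B(0,1)$,
that takes $m$ points of the $x$-axis, in their natural order, to points whose
consecutive $x$-coordinates differ by at least $1$. Let $W$ consist of copies
of it, rescaled by a factor $r$, in at least $1/(4r)$ disjoint balls centered
on the axis and lying in $|x|\le\frac12$. Then $w(W)\le C_m$. We fix a small
$r$ with $C_mr^{3-q}\le1$.

Next apply Lemma \ref{split} with $\eps\ll r$, and take $T$ large. By
Proposition \ref{contact}(b) there is a contactomorphism $f$ that equals $f_T$
for $|x|\le L$ and is the identity outside $\{|x|<L+C_0+2,\ \varrho<4\}$.

The Kor\'anyi balls of radius $0.48\eta$ centered at the axis points
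$(n+\frac12)\eta\in[-L,L]$ will be called {\it gaps}. Apply Lemma \ref{erase}
to all gaps, with ratio $49/48$, and call the product of the resulting mappings
$\Lambda_1$. Apply it with ratio $2$ to the two shifts of $B_0$ centered at
$(\pm L,0,0)$, and call the product $\Lambda_2$. The small parameter in Lemma
\ref{erase} is chosen last. Put
$$G'=G\Lambda_2W\Lambda_1,\qquad
\varphi_{l+1}=F\circ f\circ(G')^{-1}\quad\text{on }G(U).$$
Near the boundary of $G(U)$ we have $\varphi_{l+1}=\varphi_l$. The new pieces
are the restrictions of $G'\iota_i^T$ to the cylinders in (d) with
$|n\eta|\le L-1$, recentered by shifts in $x$.

By \eqref{weight}, we have to estimate the integral of $|D_h(Ff)|^qw(G')$ over
the part of $U$ that does not correspond to new pieces. There are four regions.
\begin{itemize}
\item On the gaps and on $\{|x\mp L|\le C_0+2,\ \varrho\le4\}$, the weight
$w(G')$ is arbitrarily small. So is the integral.
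\item On the rest of $\{|x|\ge L\}$ we have $f={\rm id}$. The integral is
bounded by $C$ times the second term of $e$.
\item On $\{|x|\le L\}\setminus\Tu^T$ we use (b). The factor coming from $W$
differs from $1$ only where $|x|\le1$ and $d\le Cr$. So the integral is at most
$$C(L+C_mr^{3-q})\sup_Uw(G)\sup_{U\setminus\Tu_{1/4}}|D_hF|^q\le Ce .$$
\item For large $T$, what remains lies in
$\Tu^T\setminus\bigcup\iota_i^T(\Tu_{1/4})$ and has volume $O(e^{-3T})$. By
(c), the integral is at most $e^{-(3-q)T+o(T)}$.
\end{itemize}

The number of new pieces does not depend on $T$. Each has length parameter
$O(e^T)$ and weight $O(e^{-(4-q)T})$. By (c), the first term of its cost is at
most $e^{-(3-q)T+o(T)}$. For large $T$ the mapping $\iota_i^T$ takes both ends
of the cylinder into gaps, so the second term is arbitrarily small as well. The
diameters of the new pieces and of their images tend to zero with $\eps$. This
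follows from (d) and from the Lipschitz bound in Lemma \ref{erase}.

{\bf Step 2: the limit.} Start with $\varphi_0={\rm id}$ and the single piece
$G={\rm id}$, whose image we call $U_0$. At each stage subdivide all pieces.
Arrange that for $l\ge1$ the pieces of generation $l$ have total cost at most
$2^{-l}$, and that they and their images have diameters at most $2^{-l}$. Then
$\varphi_l$ and $\varphi_l^{-1}$ converge uniformly to mutually inverse
homeomorphisms $\varphi$ and $\psi$.

Let $S$ be the compact set of points that lie in pieces of all generations.
Outside $S$ the sequence $\varphi_l$ is locally eventually constant, and
$\int_{U_0\setminus S}|D_h\varphi|^q<\infty$ by Step 1. On each piece of
generation $l$, transplant by $G$ a cutoff with bounded gradient that equals
$1$ on $\{|x|\le L+R-1,\ \varrho\le R-1\}$ and vanishes near $\partial U$. The
sum $\chi_l$ of these functions equals $1$ near $S$, and
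$\int|d_h\chi_l|^q\le C2^{-l}$ by \eqref{weight}. Thus $\chi_l\to0$ in $W^1_q$,
and $|S|=0$. For Lipschitz $u$, the functions $(1-\chi_l)\,u\circ\varphi$
converge to $u\circ\varphi$ in $W^1_{q,\loc}$. Hence
$\varphi\in W^1_{q,\loc}(\Hh^1;\Hh^1)$.

{\bf Step 3: the variation of $\psi$.} Consider one subdivision, in the
notation of Step 1. For $(y,z)$ in a fixed small square, the horizontal
segments
$$\gamma(t)=(t,\,y,\,z+yt),\qquad |t|\le C_0+1,$$
lie in $\Tu_{1/4}$. By (a) and (b), the curve $f^{-1}\gamma$ lies in
$\Tu^T\cap\{|x|\le2C_0+1\}$ and runs from $x\le-1$ to $x\ge1$. The later
changes move points only within the new pieces, and $\Lambda_1$ moves points by
$O(\eta)$. Therefore $\psi F\gamma=GW\tilde\gamma$, where $\tilde\gamma$ is a
continuous curve within distance $O(\eta)$ of the axis that crosses
$\{|x|\le\frac12\}$.

The curve $\tilde\gamma$ passes, in order, within $O(\eta)$ of all the points
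used to define $W$. So for small $\eps$ the Euclidean length of
$W\tilde\gamma$ is at least $m/10$. Integrate over $(y,z)$. Since $F$ and $G$
are smooth contact embeddings, the horizontal variations of the coordinate
functions of $\psi$ on $U_0$ add up to at least $c(F,G)\,m$, where
$c(F,G)>0$. The integer $m$ is chosen after $F$ and $G$. Taking
$m\ge l/c(F,G)$ at stage $l$, we make this sum infinite.
\end{proof}

\begin{remark}\label{lower}
For $q<k+1$ there is a much simpler example in every $\Hh^k$. A Legendrian
sphere $\Sigma$ has a neighborhood contactomorphic to the set $\{|(y,z)|<3\}$
in the jet space $J^1\Sigma$. Repeat the proof of Lemma \ref{erase} with the
fiber norm $|(y,z)|$ and the contractions $(x,e^{-t}y,e^{-t}z)$, whose weight
is $O(e^{-(k+1-q)t})$. This gives $\Lambda$ with $w(\Lambda)\le C$. On
$O=\{|(y,z)|<1\}$ it has arbitrarily small weight and preserves the base point
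$x$.

Let $W$ be the time-one map of the Hamiltonian $\eps^3\sin(y_1/\eps^2)$, cut
off to a fixed coordinate box in $O$. The variation of $x_1\circ\Lambda W$ is
at least $c/\eps$. The $q$-energy $\int w(\Lambda W)$ of $(\Lambda W)^{-1}$
stays bounded if $\Lambda$ is chosen after $W$. Place rescaled copies in
disjoint balls that shrink to a point, with $\eps\to0$ fast enough. The result
is a $W^1_{q,\loc}$-homeomorphism whose inverse has infinite variation.
\end{remark}

\section{Applications to composition operators and to approximation}\label{appl}

Suppose that the operator \eqref{op} is bounded and $q\ge\nu-1$. Put
$t'=t/(t-\nu+1)$, with $(\nu-1)'=\infty$. By Theorems \ref{known} and
\ref{carnot}, we have
$|D_h\psi\circ\varphi|\,|J|^{1/p'}\le CK_p(\cdot,\varphi)^{\nu-1}$ on $A$. For
locally Lipschitz $u$, H\"older's inequality then gives
$$\|u\circ\psi\mid L^1_{p'}(\Omega')\|
\le C\|\varphi^*\|^{\nu-1}\|u\mid L^1_{q'}(\Omega)\| .$$
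This is the usual duality of composition operators, cf.\ \cite{VU,V12}, now
including the endpoint on every Carnot group. On the Heisenberg groups there is
a different duality. It holds in a wider range and preserves the norm.

\begin{theorem}\label{duality}
Let $\G=\Hh^k$ and $q_k\le q\le p<\infty$. Define $t^*$ by
$\frac1t+\frac1{t^*}=\frac1{k+1}$. If a homeomorphism $\varphi$ induces the
bounded operator \eqref{op}, then $\psi=\varphi^{-1}$ induces a bounded
operator
$$\psi^*:L^1_{q^*}(\Omega)\cap{\rm Lip}_\loc(\Omega)\to L^1_{p^*}(\Omega'),$$
and $\|\psi^*\|=\|\varphi^*\|$.
\end{theorem}

\begin{proof}
By Theorems \ref{known} and \ref{heis}, $\psi$ is a Sobolev mapping with finite
distortion. We have $\frac1{p^*}-\frac1{q^*}=\frac1\sigma$. By \eqref{Dpsi} and
\eqref{sympl},
$$K_{q^*}(\varphi(x),\psi)=|D_h\varphi(x)|\,|J(x)|^{-1/q}
=K_p(x,\varphi)\,|J(x)|^{-1/\sigma}\quad\text{a.e.\ on }A,$$
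and $K_{q^*}(\cdot,\psi)=0$ a.e.\ outside $A'$. By \eqref{cov}, the two
distortion functions have equal $L_\sigma$-norms. H\"older's inequality gives
$|D_h\psi|\in L_{p^*,\loc}$. It remains to apply Theorem \ref{known} to $\psi$.
\end{proof}

The Ball--Evans problem asks whether Sobolev homeomorphisms are strong limits
of diffeomorphisms. The answer is positive in the plane \cite{IKO,HP}, and a
positive solution in $\R^3$ is given in the recent preprints \cite{O}. In the
three-dimensional Heisenberg group the answer is negative.

\begin{corollary}
Let $2\le q<3$, let $\varphi$ be the homeomorphism of Theorem \ref{example},
and let $\Omega$ be a domain containing its support. There is no sequence of
smooth contact embeddings $\varphi_i:\Omega\to\Hh^1$ with $\varphi_i\to\varphi$
a.e.\ and $D_h\varphi_i\to D_h\varphi$ in $L_{2,\loc}(\Omega)$.
\end{corollary}

\begin{proof}
In $\Hh^1$ we have $\adj_h\varphi=\lambda\adj D_h\varphi$, where
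$\lambda=\det D_h\varphi$ and $J=\lambda^2$. So
$\adj_h\varphi\in L_{1,\loc}$. Suppose that such a sequence exists. We may
assume that $D_h\varphi_i\to D_h\varphi$ a.e. Let $\xi$ be a compactly
supported $1$-field that is a cycle. By \eqref{cov}, the functions
$\lambda_i\,\xi\circ\varphi_i$ are bounded in $L_2$. They converge a.e., hence
weakly, to $\lambda\,\xi\circ\varphi$. Thus the cycles $\varphi_i^\sharp\xi$
converge to $\varphi^\sharp\xi$ as distributions, and $\varphi^\sharp\xi$ is a
cycle. Proposition \ref{piola} gives $\varphi^{-1}\in W^1_{1,\loc}$, which
contradicts Theorem \ref{example}.
\end{proof}

\end{document}
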